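\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{example}{\bf Example}
\newcommand{\HH}{\mathbb H_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathscr C}
\newcommand{\YY}{\mathscr Y}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tau}{\mathrm T}
\newcommand{\Zeta}{\mathrm Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\tr}[1]{{}^t#1}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Siegel modularity of Picard--Fuchs equations]
{On Siegel modularity of Picard--Fuchs differential equations for Calabi--Yau threefolds}
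\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zudilin attached to a Picard--Fuchs equation of order 4 two functions that transform like Siegel modular forms but are defined only along a curve. We extend them to Siegel modular forms for the monodromy group on the whole half-space, under a condition on the local exponents which we prove to be necessary. Among the fourteen hypergeometric equations, exactly the seven with thin monodromy are modular in this sense.
\end{abstract}
\maketitle

\section{Introduction}

Take a one-parameter family of Calabi--Yau threefolds with $h^{2,1}=1$, and let $u_0,u_1,u_2,u_3$ be the periods of the holomorphic $3$-form along a symplectic basis of cycles. As functions of the parameter $z$ they solve a fourth order Picard--Fuchs equation, whose monodromy group $\Gamma$ is symplectic. The standard example is the equation of the mirror quintic,
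\begin{equation}\label{quintic}
\theta^4y-5z(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4)y=0,\qquad \theta=z\frac{\d}{\d z}.
\end{equation}

For the Legendre family of elliptic curves, $z$ is a modular function of the ratio of two periods, and a period is a modular form of weight~$1$. Yang and Zudilin \cite{YZ} asked whether this persists for equations like \eqref{quintic}, with Siegel modular forms in place of elliptic ones. They introduced
\begin{equation}\label{Tw}
\Tau=\begin{pmatrix}u_3&u_3'\\u_2&u_2'\end{pmatrix}
\begin{pmatrix}u_1&u_1'\\u_0&u_0'\end{pmatrix}^{-1},
\qquad w=u_0u_1'-u_0'u_1,
\end{equation}
and proved that $z$ and $w$, as functions of the symmetric matrix $\Tau$, obey the transformation laws of weights $0$ and $1$ under $\Gamma$. However, $\Tau$ lies in neither of the Siegel half-spaces
$$
\HH^\pm=\Bigl\{\Omega=\begin{pmatrix}\Omega_1&\Omega_2\\ \Omega_2&\Omega_3\end{pmatrix}:\pm\Im\Omega>0\Bigr\}.
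$$
Following \cite{ABK}, \cite{HKQ}, they therefore also considered the non-holomorphic matrix
\begin{equation}\label{Zeta}
\Zeta=\ol\Tau+2i\phi^{-1}(\Im\Tau)\,u\,\tr u\,(\Im\Tau)\in\HH^+,\qquad
u=\binom{u_1}{u_0},\quad \phi=\tr u\,(\Im\Tau)\,u,
\end{equation}
and proved the same laws for $z$ and $\phi\ol w$ as functions of $\Zeta$. All these functions live on a real surface inside a complex threefold. Whether they are related to Siegel modular forms at all is left open in \cite{YZ}.

Later work has concentrated on the group $\Gamma$. Of the fourteen hypergeometric equations, seven, including \eqref{quintic}, have thin monodromy, of infinite index in $\Sp_4(\Z)$ \cite{BT}. The other seven have arithmetic monodromy \cite{SV}, \cite{Si}. The work closest to ours is that of Filip \cite{Fi}, who introduced two conditions on the underlying variation of Hodge structure. Let $\epsilon_1\le\dots\le\epsilon_4$ be the local exponents at a point of $\PP^1$, and put
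$$
\delta_1=\epsilon_2-\epsilon_1=\epsilon_4-\epsilon_3,\qquad \delta_2=\epsilon_3-\epsilon_2 .
$$
In these terms his Assumptions A and B read as follows.
\begin{itemize}
\item[(A)] At every point, $\delta_2=0$ or both $1/\delta_2$ and $\delta_1/\delta_2$ are positive integers.
\item[(B)] At every point, $\delta_1=0$ or both $1/\delta_1$ and $\delta_2/\delta_1$ are positive integers.
\end{itemize}
Under (A), Filip uniformized a domain of discontinuity for $\Gamma$ in the \emph{real} Lagrangian Grassmannian, and proved a Torelli theorem and the formula for Lyapunov exponents conjectured in \cite{EKMZ}. Yu and Zhang \cite{YuZ} have recently generalized both conditions and shown that this formula fails in the seven arithmetic cases.

Our purpose is to answer the modularity question itself. By a \emph{Siegel modular form of weight $k$ for $\Gamma$} we mean a meromorphic function $f$ on the whole of $\HH^+$, or of $\HH^-$, such that $f(\gamma\Omega)=\det(C\Omega+D)^kf(\Omega)$ for all $\gamma=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)\in\Gamma$.

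The main result is Theorem~\ref{t1}. Under (A), for every $\Omega\in\HH^-$ the equation
$$
\det(\Tau-\Omega)=0
$$
has exactly one solution on the Riemann surface of $\Tau$. The values at this solution of
\begin{equation}\label{forms}
z\qquad\text{and}\qquad
\frac{u_0u_1'-u_0'u_1}{\Omega_1u_1^2+2\Omega_2u_0u_1+\Omega_3u_0^2-u_1u_3-u_0u_2}
\end{equation}
are Siegel modular forms $\wh z(\Omega)$, $\wh w(\Omega)$ of weights $0$ and $1$ for $\Gamma$. At $\Omega=\ol\Zeta$ they reduce to $z$ and, up to an explicit $\Gamma$-invariant factor, to the conjugate of $\phi\ol w$. For the quintic, $1/\wh z$ and $\wh w$ are holomorphic everywhere.

The hypothesis cannot be weakened. If $z=f(\ol\Zeta)$ for some meromorphic function $f$ on $\HH^-$, invariant or not, then (A) holds (Theorem~\ref{t3}). Nor can the complex conjugation be dropped when there is a conifold point (Theorem~\ref{t4}). It follows that, for the fourteen hypergeometric equations, \emph{$z$ is a Siegel modular function of $\Zeta$ or of $\ol\Zeta$ if and only if $\Gamma$ is thin}.

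Condition (B) gives modularity in $\Zeta$ itself. In that case $z$ is a Siegel modular function of $\Zeta$, and the solution $u_0$, or at least its square, is a component of a vector-valued Siegel modular form (Theorem~\ref{t2}). This applies to the basic fifth order example of \cite{YZ}. Here our converse is weaker. We show that (B) is necessary for all holomorphic functions on the curve to extend holomorphically, but we do not know whether it is necessary for the meromorphic extension of $z$ alone.

Section~\ref{s2} fixes the setting and recalls the local theory. Sections~\ref{s3} and~\ref{s4} construct the modular forms under (A) and (B), respectively. The converse theorems are stated in Section~\ref{s5}, together with examples, and are proved in Section~\ref{s6}.

\section{Polarized Picard--Fuchs equations}\label{s2}

We write column vectors of $\C^4$ in blocks, $v=\binom{v^+}{v^-}$, and use the forms
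$$
\omega(v,\wt v)=\tr{v^+}\wt v^--\tr{v^-}\wt v^+,\qquad
h(v,\wt v)=\frac1{2i}\,\omega(v,\ol{\wt v}),\qquad h(v)=h(v,v).
$$
The sign $\perp$ refers to $\omega$. Put $L_\Omega=\{v:v^+=\Omega v^-\}$. The planes $L_\Omega$ with $\Omega\in\HH^\pm$ are exactly the Lagrangian planes on which $\pm h$ is positive definite. If $v,\wt v\in L_\Omega$ vary smoothly with $\Omega$, then
\begin{equation}\label{siegel}
\omega(v,\d\wt v)=-\tr{v^-}\,\d\Omega\,\wt v^-,\qquad\text{hence}\quad
|\omega(v,\d\wt v)|^2\le h(v)h(\wt v)\,\|\d\Omega\|^2 .
\end{equation}
Here $\|\d\Omega\|^2=\operatorname{tr}\bigl((\Im\Omega)^{-1}\d\Omega\,(\Im\Omega)^{-1}\d\ol\Omega\bigr)$ is Siegel's complete invariant metric.

Consider a fourth order linear differential equation over $\C(z)$ with regular singularities and rational exponents. Let $\Sigma$ consist of its singular points and $\infty$. We call the equation \emph{polarized} if it has a basis of solutions $\bu=\tr{(u_3,u_2,u_1,u_0)}$ with monodromy group $\Gamma\subset\Sp_4(\R)$ such that, on every branch over $\PP^1\setminus\Sigma$,
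$$
\omega(\bu,\bu')=0,\qquad h(\bu)>0,\qquad h\text{ has signature $(1,1)$ on }\langle\bu,\bu'\rangle .
$$
These are the normalization of \cite{YZ} and the two hypotheses of \cite[Theorem~2]{YZ}. They say that
$$
F_1=\langle\bu\rangle\subset F_2=\langle\bu,\bu'\rangle\subset F_3=\langle\bu,\bu',\bu''\rangle=F_1^\perp
$$
is the Hodge flag of a polarized real variation of Hodge structure of type $(1,1,1,1)$, so they hold for Picard--Fuchs equations of Calabi--Yau threefolds. \emph{From now on the equation is assumed to be polarized.} We assume neither that $\Gamma$ is discrete nor that there is a point of maximally unipotent monodromy.

Let $\ol\Gamma$ be the image of $\Gamma$ in $\Sp_4(\R)/\{\pm1\}$. A \emph{cusp} is a point of $\PP^1$ with infinite local monodromy. Let $z\colon\CC\to\PP^1\setminus\{\text{cusps}\}$ be the connected branched Galois covering with group $\ol\Gamma$ defined by the monodromy. The flag is holomorphic on $\CC$, and $F_j(\gamma x)=\gamma F_j(x)$. The quantities $\Tau$, $w$, $u\,\tr u$ are meromorphic on $\CC$, and $F_2=L_\Tau$ away from the poles of $\Tau$.

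\begin{theoremA}[{\cite[Theorems 1 and 2]{YZ}}]
The matrix $\Zeta$ lies in $\HH^+$. For $\gamma\in\Gamma$ and $x\in\CC$ one has $\Tau(\gamma x)=\gamma\Tau(x)$, $\Zeta(\gamma x)=\gamma\Zeta(x)$, $z(\gamma x)=z(x)$ and
$$
w(\gamma x)=\det(C\Tau+D)\,w(x),\qquad(\phi\ol w)(\gamma x)=\det(C\Zeta+D)\,(\phi\ol w)(x).
$$
\end{theoremA}

Choose, locally and smoothly, $h$-orthogonal vectors $e_1\in F_1$, $e_2\in F_2$ with $h(e_1)=1$, $h(e_2)=-1$, and put $e_3=\ol e_2$, $e_4=\ol e_1$. This frame is $h$-orthogonal with signs $+,-,+,-$, and up to skew-symmetry the only non-zero symplectic products are
$$
\omega(e_1,e_4)=\omega(e_3,e_2)=2i .
$$
Differentiating these relations and using $F_j'\subset F_{j+1}$ we get
\begin{equation}\label{frame}
\begin{aligned}
\d e_1&=i\alpha e_1+\eta_1e_2,&\qquad \d e_2&=\ol\eta_1e_1+i\beta e_2+\eta_2e_3,\\
\d e_4&=-i\alpha e_4+\ol\eta_1e_3,& \d e_3&=\eta_1e_4-i\beta e_3+\ol\eta_2e_2,
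\end{aligned}
\end{equation}
with real $1$-forms $\alpha,\beta$ and $(1,0)$-forms $\eta_1,\eta_2$. The length elements $|\eta_1|$, $|\eta_2|$ are independent of the frame and are $\Gamma$-invariant. By \eqref{Zeta} we have $\Zeta u=\Tau u$, and $\Zeta n=\ol\Tau n$ whenever $\tr u\,(\Im\Tau)\,n=0$. This means that
\begin{equation}\label{weil}
L_\Zeta=\langle e_1,e_3\rangle,\qquad L_{\ol\Zeta}=\langle e_2,e_4\rangle .
\end{equation}

Fix $p\in\PP^1$. Let $m\ge1$ be minimal such that the $m$th power of the local monodromy is $\pm e^N$ with $N$ nilpotent. Write $z-p=s^m$ (or $1/z=s^m$ if $p=\infty$) and $s=e^{2\pi i\tau}$. Up to a scalar factor, $\bu=e^{\tau N}f_1(s)$, where $f_1(s)$ is holomorphic and $f_1=f_1(0)\ne0$.

\begin{lemma}\label{local}
\textup{(i)} If $\delta_1\delta_2\ne0$, then $N=0$ and $m$ is the least common denominator of $\delta_1,\delta_2$. The frame can be chosen smooth at $s=0$, and $\eta_j$ is $s^{m\delta_j-1}\d s$ times a non-vanishing function.

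\textup{(ii)} If $\delta_1\delta_2=0$, then $p$ is a cusp. Near it $|\eta_j|=O(|\d\tau|/\Im\tau)$, and $|\eta_j|\asymp|\d\tau|/\Im\tau$ if $\delta_j=0$.

\textup{(iii)} If $\delta_1>0=\delta_2$ \textup(a \emph{conifold point}\textup), then $N$ has rank $1$, $Nf_1=0$ and $h(f_1)>0$.

\textup{(iv)} If $\delta_1=0<\delta_2$ \textup(a \emph{K-point}\textup), then $N^2=0$ and $Nf_1\ne0$.
\end{lemma}

\begin{proof}
This is standard (compare \cite{EKMZ}, \cite{Fi}), and we recall the derivation. By Schmid's theorems \cite[(4.9), (6.16)]{Sc}, the flag $e^{-\tau N}F_\bullet$ is holomorphic at $s=0$, and its value there is a mixed Hodge structure polarized by $N$, pure if $N=0$. Since all Hodge numbers are $1$, Deligne's splitting gives a basis $f_1,\dots,f_4$ adapted to the limit flag, with $f_j$ of weight $3+l_j$ and $Nf_j=\nu_jf_{j+1}$, $Nf_4=0$. If $\nu_j\ne0$, then $l_{j+1}=l_j-2$.

Extend this basis to a holomorphic frame $f_j(s)$ adapted to $e^{-\tau N}F_\bullet$, and put $g_j=e^{\tau N}f_j(s)$. Then $\d g_j\equiv a_j(s)g_{j+1}\d\tau\pmod{F_j}$, with $a_j$ holomorphic and $a_j(0)=\nu_j$. The frame $a_1\cdots a_{j-1}g_j$ spans the same lattice as $g_1$ and its $\tau$-derivatives. In this frame the residue of the connection is triangular, with diagonal entries $\operatorname{ord}(a_1\cdots a_{j-1})$. Hence $\operatorname{ord}a_j=m\delta_j$ for $j=1,2$, and $\operatorname{ord}a_3=\operatorname{ord}a_1$ by self-duality.

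By the norm estimates \cite[(6.6)]{Sc}, \cite[\S5]{CKS}, the Hodge metric is comparable to the one in which the $g_j$ are orthogonal of length $(\Im\tau)^{l_j/2}$. Therefore
$$
|\eta_j|\asymp|a_j(s)|\,(\Im\tau)^{(l_{j+1}-l_j)/2}|\d\tau| .
$$
All assertions follow. In (iii), $f_1$ spans the $(3,0)$-part of the polarized graded piece of weight $3$, whence $h(f_1)>0$.
\end{proof}

By (i), formula \eqref{weil} defines $\Zeta$ on all of $\CC$. Condition (A) says that $m\delta_2=1$ off the cusps and that there is no K-point. In that case $|\eta_2|$ is a Riemannian metric on $\CC$. It is \emph{complete}, because it is $\ol\Gamma$-invariant and the cusps are at infinite distance. In the same way, $|\eta_1|$ is a complete Riemannian metric on $\CC$ under (B).

\section{A holomorphic Siegel modularity}\label{s3}

Both of our constructions rest on a covering argument, of the kind used for spacelike surfaces in \cite{CTT}.

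\begin{lemma}\label{cover}
Let $|\eta|$ be a complete Riemannian metric on $\CC$. Let $\YY\subset\CC\times\HH^\pm$ be a closed connected submanifold of real dimension $6$ on which $2|\eta|\le\|\d\Omega\|$. Then the projection $\YY\to\HH^\pm$ is a diffeomorphism.
\end{lemma}

\begin{proof}
On $\YY$ the form $\|\d\Omega\|^2$ is at least half of the product metric $4|\eta|^2+\|\d\Omega\|^2$, so it is a complete Riemannian metric. For this metric the projection is a local isometry, hence a covering. Finally, $\HH^\pm$ is simply connected.
\end{proof}

\begin{theorem}\label{t1}
Assume \textup{(A)}.

\textup{(i)} For each $\Omega\in\HH^-$ there is exactly one point $x=\Phi(\Omega)\in\CC$ with $F_2(x)\cap L_\Omega\ne0$. \textup(Where $\Tau$ is finite, this means $\det(\Tau(x)-\Omega)=0$.\textup) The map $\Phi\colon\HH^-\to\CC$ is holomorphic and $\Gamma$-equivariant, and $\Phi(\ol{\Zeta(x)})=x$.

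\textup{(ii)} The expressions \eqref{forms} evaluated at $\Phi(\Omega)$, that is,
$$
\wh z(\Omega)=z(\Phi(\Omega)),\qquad
\wh w(\Omega)=\frac{w}{\tr u\,(\Omega-\Tau)\,u}\bigg|_{x=\Phi(\Omega)},
$$
are Siegel modular forms of weights $0$ and $1$ for $\Gamma$. The first is a holomorphic map onto $\PP^1\setminus\{\textup{cusps}\}$. The second is holomorphic wherever $\wh z\notin\Sigma\setminus\{\infty\}$.

\textup{(iii)} One has
$$
\wh z(\ol\Zeta)=z,\qquad\wh w(\ol\Zeta)=\frac{i\,\ol\phi\,w}{2h(\bu)^2}.
$$
\end{theorem}

\begin{proof}
(i) The set $\YY^-=\{(x,\Omega):F_2(x)\cap L_\Omega\ne0\}$ is closed in $\CC\times\HH^-$. We first find its fibre over $x$. A negative line in $F_2(x)$ is spanned by a vector $v_1=e_2+ae_1$ with $|a|<1$, and $v_1^\perp=\langle e_1,e_2,e_4+ae_3\rangle$. So each Lagrangian plane through $v_1$, other than the indefinite plane $F_2$, is spanned by $v_1$ and $v_2=e_4+ae_3+be_1$ for a unique $b\in\C$. The Gram determinant of $h$ on $v_1,v_2$ equals
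$$
(1-|a|^2)(1-|a|^2-|b|^2)-|ab|^2=(1-|a|^2)^2-|b|^2 .
$$
Thus $\YY^-$ is a smooth bundle over $\CC$ with the convex fibre $\{|a|^2+|b|<1\}$. In particular, it is a connected submanifold of dimension $6$.

By \eqref{frame}, $\d v_1\equiv\eta_2e_3\pmod{F_2}$. Hence on $\YY^-$ we have
\begin{equation}\label{key}
\omega(v_1,\d v_1)=-2i\eta_2 .
\end{equation}
As $v_1\in L_\Omega$, \eqref{siegel} gives $2|\eta_2|\le(1-|a|^2)\|\d\Omega\|$. By Lemma~\ref{cover}, $\YY^-$ is the graph of a smooth map $\Phi$. By \eqref{key} and \eqref{siegel}, $\Phi^*\eta_2$ is of type $(1,0)$. Since $\eta_2$ has no zeros, $\Phi$ is holomorphic. Equivariance follows from uniqueness, and so does $\Phi(\ol{\Zeta(x)})=x$, in view of \eqref{weil}.

(ii) The claims on $\wh z$ follow from (i). Put
$$
U=\omega(\bu',\bu''),\qquad\Delta=w\det(\Tau-\Omega).
$$
From $\bu=\binom{\Tau u}{u}$ and $\bu'=\binom{\Tau u'}{u'}$ we get $\Tau'u=0$ and $\tr{u'}\,\Tau'u'=-U$. Therefore the adjugate of the symmetric matrix $\Tau'$ is $-Uw^{-2}u\,\tr u$. At a zero of $\det(\Tau-\Omega)$ this gives
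$$
\frac{\partial\Delta}{\partial z}=w\operatorname{tr}\bigl((\Tau')^{\mathrm{adj}}(\Tau-\Omega)\bigr)=\frac Uw\,\tr u\,(\Omega-\Tau)\,u .
$$
So $\wh w=U/(\partial\Delta/\partial z)$ at $x=\Phi(\Omega)$, for generic $\Omega$. Now apply an element $\gamma\in\Sp_4(\R)$ to both $\bu$ and $\Omega$. Then $U$ is unchanged, $w$ is multiplied by $\det(C\Tau+D)$, and
$$
\gamma\Tau-\gamma\Omega=\tr{(C\Tau+D)}^{-1}(\Tau-\Omega)(C\Omega+D)^{-1}.
$$
Thus $\Delta$ is divided by $\det(C\Omega+D)$, and $\wh w$ is multiplied by it. For $\gamma\in\Gamma$ this is the law of weight $1$.

To study $\wh w$ near a given $\Omega$, the same covariance lets us assume that $\Tau$ is finite at $x=\Phi(\Omega)$. Rescaling $\bu$ does not change $\wh w$, so we may take for $\bu$ a holomorphic generator of $F_1$ near $x$. The symmetric matrix $\Omega-\Tau$ has rank $1$. It does not annihilate $u$, since $h(\bu)>0$ excludes $\bu\in L_\Omega$. Hence $\tr u\,(\Omega-\Tau)\,u\ne0$. The numerator $w=(u_0\,\d u_1-u_1\,\d u_0)/\d z$ is holomorphic unless $\d z$ vanishes at $x$, and this happens only over $\Sigma\setminus\{\infty\}$.

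(iii) We have $\tr u\,(\Im\Tau)\,\ol u=h(\bu)$, so \eqref{Zeta} gives $\tr u\,(\ol\Zeta-\Tau)\,u=-2i\,h(\bu)^2/\ol\phi$. It remains to use $\Phi(\ol{\Zeta(x)})=x$.
\end{proof}

\begin{remark}
On the upper half-space, $\ol{\wh w(\ol\Omega)}$ is a Siegel modular form of weight $1$ for the same group. Its value at $\Zeta$ is the function $\phi\ol w$ of Theorem~A divided by the $\Gamma$-invariant function $2i\,h(\bu)^2$.
\end{remark}

\begin{remark}
Part (i) is a complex counterpart of Filip's theorem \cite{Fi} that a real Lagrangian plane meets $F_2(x)$ for at most one $x$. That theorem follows from (i) and Hurwitz's theorem on letting $L_\Omega$ tend to the real plane. Part (i) also shows again that $\CC$ is simply connected and that $\Gamma$ is discrete.
\end{remark}

In the classical theory $z$ is a Hauptmodul whose inverse is a ratio of solutions. This too has an analogue.

\begin{corollary}
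Assume \textup{(A)}, and let $\HH^\circ=\{\Omega\in\HH^-:\wh z(\Omega)\notin\Sigma\}$. There are $\Gamma$-invariant holomorphic functions $\kappa,\sigma$ on $\HH^\circ$ such that $(\wh z,\kappa,\sigma)$ maps $\Gamma\backslash\HH^\circ$ biholomorphically onto an open subset of $\C^3$. The inverse map is
$$
\Omega=\begin{pmatrix}D_1u_3&D_2u_3\\D_1u_2&D_2u_2\end{pmatrix}
\begin{pmatrix}D_1u_1&D_2u_1\\D_1u_0&D_2u_0\end{pmatrix}^{-1},
$$
where $D_1y=y'+\kappa y$ and $D_2y=y'''+(\kappa-U'/U)y''+\sigma y$.
\end{corollary}

\begin{proof}
Since $v_1\in F_2\setminus F_1$ and $v_2\notin F_3$, the plane $L_\Omega$ has a unique basis of the form $\bu'+\kappa\bu$, $\bu'''+\rho\bu''+\sigma\bu$ at $x=\Phi(\Omega)$. The coefficients are holomorphic in $\Omega$ and invariant. The symplectic product of the two vectors is $U'+(\rho-\kappa)U$, and it vanishes. This gives the formula. In particular $(\wh z,\kappa,\sigma)$ is injective on the threefold $\Gamma\backslash\HH^\circ$, so it is biholomorphic onto an open set.
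\end{proof}

\section{Solutions as vector-valued Siegel modular forms}\label{s4}

For $x\in\CC$ let $\ell_x$ be the disc $\{\Omega\in\HH^+:F_1(x)\subset L_\Omega\}$. It contains $\Zeta(x)$, and
\begin{equation}\label{vector}
\gamma\colon u\mapsto C\binom{u_3}{u_2}+Du=(C\Omega+D)u\qquad\text{for }\Omega\in\ell_x,\ \gamma\in\Gamma.
\end{equation}
So $u$ is a natural candidate for a vector-valued modular form.

\begin{theorem}\label{t2}
Assume \textup{(B)}. Then every holomorphic function on $\CC$ equals $f(\Zeta)$ for some holomorphic function $f$ on $\HH^+$. Moreover, there are a meromorphic function $\wt z$ and a meromorphic $2\times2$ matrix $M$ on $\HH^+$ with $\wt z(\Zeta)=z$, $M(\Zeta)=u\,\tr u$ and
$$
\wt z(\gamma\Omega)=\wt z(\Omega),\qquad M(\gamma\Omega)=(C\Omega+D)\,M(\Omega)\,\tr{(C\Omega+D)}\qquad(\gamma\in\Gamma).
$$
If $-1\notin\Gamma$, there is also a meromorphic vector $\wt u$ on $\HH^+$ with $\wt u(\Zeta)=u$ and $\wt u(\gamma\Omega)=(C\Omega+D)\wt u(\Omega)$.
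\end{theorem}

We assume (B) throughout this section. The first assertion of the next lemma is a form of the known fact that complete spacelike surfaces in pseudo-hyperbolic space are graphs \cite{CTT}.

\begin{lemma}\label{retract}
For each $\Omega\in\HH^+$ there is exactly one point $x=\Psi(\Omega)\in\CC$ at which
$$
L_\Omega=\langle e_1+ae_4,\ e_3+be_2\rangle\qquad\text{with}\quad|a|,|b|<1 .
$$
The map $\Psi$ is smooth and equivariant, and has the following properties.
\begin{enumerate}
\item[(a)] $2|\Psi^*\eta_1|\le\|\d\Omega\|$.
\item[(b)] $S=\{a=0\}=\bigcup_x\ell_x$ is a closed complex submanifold of $\HH^+$, on which $\Psi$ is holomorphic, and $\Psi(\ell_x)=\{x\}$.
\item[(c)] $\log|a|^2$ is plurisubharmonic on $\HH^+$.
\item[(d)] If $g$ is holomorphic on $\CC$ and $\d g=g_1\eta_1$, then $|\ol\partial(g\circ\Psi)|\le|ag_1|\,\|\d\Omega\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
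A positive Lagrangian plane has the stated form exactly when it meets $\langle e_1,e_4\rangle$. So the pairs $(x,\Omega)$ in question form a closed submanifold $\YY^+$, which is a bidisc bundle over $\CC$. Put $v_1=e_1+ae_4$ and $v_2=e_3+be_2$. From \eqref{frame},
$$
\frac{\omega(v_1,\d v_1)}{2i}=\d a-2ia\alpha=:\Xi,\qquad
\frac{\omega(v_1,\d v_2)}{2i}=\eta_1-ab\,\ol\eta_1=:\Theta .
$$
Since $(1-|a|^2)(1-|b|^2)\le(1-|ab|)^2$, \eqref{siegel} yields
\begin{equation}\label{Theta}
2(1-|ab|)\,|\eta_1|\le2|\Theta|\le(1-|ab|)\,\|\d\Omega\| .
\end{equation}
Lemma~\ref{cover} now gives $\Psi$ and (a). We identify $\YY^+$ with $\HH^+$. By \eqref{siegel}, $\Xi$ and $\Theta$ are of type $(1,0)$. The tangent space of $S$ is $\ker\Xi$, and $\eta_1=\Theta$ along $S$. This proves (b).

Off $S$ we have $\d\log|a|^2=\Xi/a+\ol\Xi/\ol a$, so $\partial\log|a|^2=\d a/a-2i\alpha$. The $e_1$-component of $\d^2e_1=0$ reads $i\,\d\alpha=\eta_1\wedge\ol\eta_1$. Therefore
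$$
i\partial\ol\partial\log|a|^2=2i\,\eta_1\wedge\ol\eta_1=\frac{2i\,\Theta\wedge\ol\Theta}{1-|ab|^2}\ge0 .
$$
As $\log|a|^2$ tends to $-\infty$ at $S$, (c) follows. Finally, $\eta_1=(\Theta+ab\,\ol\Theta)/(1-|ab|^2)$, which together with \eqref{Theta} gives (d).
\end{proof}

Since $\Psi\circ\Zeta$ is the identity, $\CC$ is contractible. Since $\ol\Gamma$ acts properly discontinuously on $\CC$, it does so on $\HH^+$, and $\Gamma$ is discrete. There is no non-constant polarized variation of Hodge structure over $\C$ \cite[\S3]{Sc}. Hence $\CC$ is the unit disc $\{|\xi|<1\}$, and $\ol\Gamma$ acts on it as a Fuchsian group of finite covolume. By Lemma~\ref{local}, $|\eta_1|$ is comparable to the Poincar\'e metric and $|\eta_2|=O(|\eta_1|)$.

Let $E$ be the identity matrix. We realize $\HH^+$ as a bounded convex domain by $\zeta=(\Omega-iE)(\Omega+iE)^{-1}$, and put
$$
\varrho(\Omega)=\det(E-\zeta\ol\zeta)=\frac{16\det\Im\Omega}{|\det(\Omega+iE)|^2}.
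$$
We use the following standard facts. The function $\varrho$ is less than $1$ except at $iE$. It lies between constant multiples of the distance from $\zeta$ to the boundary and of the square of this distance. Each of $\exp\operatorname{dist}(\Omega,iE)$, the entries of $\Im\Omega$ and $\|\d\Omega\|/|\d\zeta|$ is $O(1/\varrho)$. Finally, $\sum_{\gamma\in\Gamma}\varrho(\gamma\Omega)^3$ converges locally uniformly.

Call a function on $\CC$, or on $\HH^+$, \emph{moderate} if it is $O((1-|\xi|)^{-n})$, or $O(\varrho^{-n})$, for some $n$.

\begin{lemma}\label{extend}
For every moderate holomorphic function $g$ on $\CC$ there is a moderate holomorphic function $G$ on $\HH^+$ with $G=g\circ\Psi$ on $S$.
\end{lemma}

\begin{proof}
We use H\"ormander's method with a singular weight. By Cauchy's estimates $g_1=\d g/\eta_1$ is moderate. By (a) and (d), both $g\circ\Psi$ and the Euclidean norm of $\ol\partial(g\circ\Psi)/|a|$ are $O(\varrho^{-n})$ for some $n$. The weight $\log|a|^2-2n\log\varrho$ is plurisubharmonic by (c). So \cite[Theorem~4.4.2]{Ho} provides a function $r$ with
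$$
\ol\partial r=\ol\partial(g\circ\Psi),\qquad\int|r|^2|a|^{-2}\varrho^{2n}<\infty,
$$
the integral being taken with respect to Lebesgue measure in $\zeta$. Then $G=g\circ\Psi-r$ is holomorphic, and so $r$ is continuous. As $|a|^{-2}$ is not integrable near any point of $S$, we have $r=0$ on $S$. Since $\int|G|^2\varrho^{2n}<\infty$, the mean value inequality shows that $G$ is moderate.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t2}}]
The first assertion follows from (b), because holomorphic functions extend from closed submanifolds of Stein manifolds.

Let $q$ be one of $1$, $z$, $u\,\tr u$, or, if $-1\notin\Gamma$, $u$. It is meromorphic on $\CC$. Let $J_q(\gamma,\Omega)$ be the corresponding factor of automorphy in the theorem, trivial for $q=1$ and $q=z$. By \eqref{vector},
\begin{equation}\label{Jq}
q(\gamma x)=J_q(\gamma,\Omega)\,q(x)\qquad\text{for}\quad\Omega\in\ell_x .
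\end{equation}
By the Riemann--Roch theorem, for large $l$ there is a holomorphic automorphic form $g\ne0$ of weight $2l$ on $\CC$ which vanishes to any prescribed order at the cusps and at the points over $\Sigma$. If this order is high enough, the invariant function $(1-|\xi|^2)^l|g|\,(1+|z|+h(\bu))$ is bounded. Along a radius of $\CC$ we can choose the frame with $\alpha=\beta=0$. Then \eqref{frame} and Gronwall's inequality show that the Euclidean length of $e_1$, that is, of $\bu/h(\bu)^{1/2}$, is moderate. Hence the entries of $gq$ are holomorphic and moderate. Let $G_q$ be an extension of $gq$ given by Lemma~\ref{extend}.

Pick $x_0\in\CC$ with trivial stabilizer in $\ol\Gamma$ and $g(x_0)\ne0$. The theorem is unaffected by a real symplectic change of basis, so we may assume that $\Zeta(x_0)=iE$. Put $j(\gamma,\Omega)=\frac14\det(C\Omega+D)\det(\gamma\Omega+iE)$, and for even $k$ form the Poincar\'e series
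$$
P_q(\Omega)=\sum_{\gamma\in\ol\Gamma}j(\gamma,\Omega)^{-k}J_q(\gamma,\Omega)^{-1}G_q(\gamma\Omega).
$$
We have
$$
|j(\gamma,\Omega)|^{-2}=\frac{\varrho(\gamma\Omega)}{\det\Im\Omega},\qquad
\Im\gamma\Omega=\tr{(C\Omega+D)}^{-1}(\Im\Omega)(C\ol\Omega+D)^{-1}.
$$
So, for $\Omega$ in a compact set, the general term is $O(\varrho(\gamma\Omega)^{k/2-n})$ with $n$ independent of $k$. For large $k$ the series is therefore holomorphic, and
$$
P_q(\gamma\Omega)=\det(C\Omega+D)^kJ_q(\gamma,\Omega)P_q(\Omega).
$$
By \eqref{Jq}, $P_q=q(x)P_1$ on $\ell_x$. Since $|j(\gamma,iE)|>1$ for $\gamma\ne1$, dominated convergence gives $P_1(iE)\to g(x_0)\ne0$ as $k\to\infty$. Hence, for large $k$, the quotients $P_q/P_1$ have the required properties.
\end{proof}

\section{Converse results and examples}\label{s5}

Every meromorphic function on $\HH^\pm$ is a quotient $P/Q$ of holomorphic ones. We say that a meromorphic function $g$ on $\CC$ \emph{extends along $\Zeta$} if there are holomorphic $P,Q$ on $\HH^+$ with $Q(\Zeta)\not\equiv0$ and $P(\Zeta)=g\,Q(\Zeta)$. Extension along $\ol\Zeta$ is defined in the same way, with $\HH^-$. No invariance or growth condition is imposed on $P/Q$.

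\begin{theorem}\label{t3}
Suppose that a non-constant rational function $g(z)$ extends along $\ol\Zeta$, and let $r_p$ be its ramification index at $p\in\PP^1$. Then at every $p$, either $\delta_2=0$ or both $r_p/\delta_2$ and $\delta_1/\delta_2$ are positive integers. Consequently, the following are equivalent:
\begin{enumerate}
\item[(i)] $z$ extends along $\ol\Zeta$;
\item[(ii)] $z=f(\ol\Zeta)$ for a Siegel modular form $f$ of weight $0$ for $\Gamma$;
\item[(iii)] condition \textup{(A)} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t4}
\textup{(i)} If there is a conifold point, then no non-constant rational function of $z$ extends along $\Zeta$, and neither does the matrix $u\,\tr u$.

\textup{(ii)} Every holomorphic function on $\CC$ equals $f(\Zeta)$ with $f$ holomorphic on $\HH^+$ if and only if condition \textup{(B)} holds.
\end{theorem}

Before proving these theorems we apply them.

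\begin{example}
For the symmetric cube of a classical modular equation \cite[Example~1]{YZ}, $\CC$ is the upper half-plane and $\bu$ is proportional to $\tr{(\tau^2/2,-\tau^3/6,\tau,1)}$. Theorem~\ref{t1} says that, for $\Omega\in\HH^-$, the quartic
$$
12\det(\Tau-\Omega)=\tau^4-4\Omega_1\tau^3-12\Omega_2\tau^2-12\Omega_3\tau+12\det\Omega
$$
has exactly one root with $\Im\tau>0$. For instance, $\ol{\Zeta(i)}=\operatorname{diag}(-i/2,-i/6)$ gives $(\tau-i)(\tau+i)^3$.
\end{example}

\begin{example}
After rescaling $z$, the fourteen hypergeometric equations \cite{DM} are
$$
\theta^4y-z(\theta+\mu_1)(\theta+\mu_2)(\theta+1-\mu_2)(\theta+1-\mu_1)y=0,\qquad0<\mu_1\le\mu_2\le\tfrac12 .
$$
The pair $(\delta_1,\delta_2)$ equals $(0,0)$ at $z=0$, $(1,0)$ at $z=1$, and $(\mu_2-\mu_1,1-2\mu_2)$ at $z=\infty$. So (A) holds for
$$
(\mu_1,\mu_2)=(\tfrac12,\tfrac12),\ (\tfrac13,\tfrac12),\ (\tfrac14,\tfrac12),\ (\tfrac16,\tfrac12),\ (\tfrac15,\tfrac25),\ (\tfrac18,\tfrac38),\ (\tfrac1{12},\tfrac5{12}),
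$$
which are the thin cases of \cite{BT}. As $0$ and $1$ are cusps, $1/\wh z$ and $\wh w$ are then holomorphic on all of $\HH^-$. The remaining pairs
$$
(\tfrac13,\tfrac13),\ (\tfrac14,\tfrac14),\ (\tfrac16,\tfrac16),\ (\tfrac14,\tfrac13),\ (\tfrac16,\tfrac13),\ (\tfrac16,\tfrac14),\ (\tfrac1{10},\tfrac3{10})
$$
are the arithmetic cases of \cite{SV}, \cite{Si}. They have $\delta_1<\delta_2$ at $\infty$ and a conifold point at $1$. By Theorems~\ref{t3} and~\ref{t4}, no non-constant rational function of $z$ extends along $\ol\Zeta$ or along $\Zeta$. This proves the dichotomy stated in the introduction.
\end{example}

\begin{example}
The basic example of \cite{YZ} is $\theta^5y-32z(2\theta+1)^5y=0$. It governs the periods of the holomorphic $4$-form on the fourfolds
$$
y^2=(1-2^{10}zx_1x_2x_3x_4)\prod_{j=1}^4x_j(1-x_j),
$$
which generate a variation of Hodge structure of type $(1,1,1,1,1)$. Under the isomorphism $\mathrm{SO}_0(2,3)\simeq\Sp_4(\R)/\{\pm1\}$ this becomes a variation of type $(1,1,1,1)$. So the fourth order pullback found in \cite[Example~3]{YZ},
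$$
\theta^4-16z(128\theta^4+256\theta^3+304\theta^2+176\theta+39)+2^{20}z^2(\theta+1)^4,
$$
is polarized. It has $\delta_1=\delta_2=0$ at $0$ and at $\infty$, and exponents $-\frac12,0,1,\frac32$ at $z=2^{-10}$. Thus (B) holds and (A) fails. Since $\CC$ is simply connected, $\ol\Gamma$ is the free product $\Z*\Z/2\Z$. The local monodromy at $2^{-10}$ has order $2$ already in $\Gamma$, so $\Gamma\simeq\ol\Gamma$ and $-1\notin\Gamma$. By Theorem~\ref{t2}, $z$ is a Siegel modular function of $\Zeta$, and the holomorphic solution $u_0=1+624z+\cdots$ is a component of a vector-valued Siegel modular form evaluated at $\Zeta$.
\end{example}

\section{Proof of the converse results}\label{s6}

The idea is to treat $z$ and $\ol z$ as independent variables. Fix $y\in\CC$. A Lagrangian plane near $F_2(y)$ contains a unique vector
\begin{equation}\label{lambda}
v=e_2(y)+\lambda e_3(y)+\mu e_4(y),\qquad\text{and}\quad\d\lambda=\frac i2\,\omega(v,\d v).
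\end{equation}
Applying this to the plane $F_2(x)$ we obtain a non-constant meromorphic function $\lambda_y(x)$ of $x\in\CC$, with $\lambda_y(y)=0$.

\begin{lemma}\label{complexify}
Let $g$ be meromorphic on $\CC$.

\textup{(i)} If $g$ extends along $\ol\Zeta$, then for all $y$ outside a countable set there is a meromorphic function $G_y$ on the unit disc such that $g=G_y\circ\lambda_y$ on the connected component of $\{|\lambda_y|<1\}$ containing $y$.

\textup{(ii)} If $g$ extends along $\Zeta$ as $P/Q$, then $P=g(x)Q$ on $\ell_x$ whenever $g(x)\ne\infty$.
\end{lemma}

\begin{proof}
For $x$ near $y$ consider the Lagrangian plane
$$
\Lambda(x,y)=\langle e_4(y),\,e_2(y)+\lambda_y(x)e_3(y)\rangle=\ol{F_1(y)}+\bigl(F_2(x)\cap\ol{F_1(y)}^{\,\perp}\bigr),
$$
regarded as a point of $\HH^-$. It is holomorphic in $(x,\ol y)$, and $\Lambda(x,x)=\ol{\Zeta(x)}$.

(i) The function $P(\Lambda)-g(x)Q(\Lambda)$ is meromorphic in $(x,\ol y)$ and vanishes for $x=y$, so it vanishes identically. Since $Q(\Lambda)\not\equiv0$, the points $y$ with $Q(\Lambda(\cdot,y))\equiv0$ form a discrete set. For any other $y$, let $G_y$ be the restriction of $P/Q$ to the disc $\{\langle e_4(y),e_2(y)+\lambda e_3(y)\rangle:|\lambda|<1\}\subset\HH^-$. Then $g=G_y\circ\lambda_y$ near $y$, and hence on the whole component.

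(ii) Apply the same argument to $\ol{\Lambda(y,x)}$, which is holomorphic in $(x,\ol y)$ and equals $\Zeta(x)$ for $y=x$. For fixed $x$ it sweeps out an open subset of the disc $\ell_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t3}}]
The equivalences follow from the first assertion, applied to $g=z$, and Theorem~\ref{t1}. To prove the first assertion, let $p$ be a point with $\delta_2>0$. The points $y$ below are taken outside the exceptional set of Lemma~\ref{complexify}.

\emph{Case 1: $\delta_1>0$.} Let $x_0\in\CC$ lie over $p$, with local coordinate $s$, and put $d=m\delta_2$. For $x,y$ near $x_0$, \eqref{frame} and \eqref{lambda} give $\d\lambda_y=c^2\eta_2$, where $c$, the coefficient of $e_2(x)$ in $v$, is close to $1$. By Lemma~\ref{local}, $\lambda_y$ has local degree $d$ at $x_0$. So the germs of automorphisms of $(\CC,x_0)$ preserving $\lambda_y$ form a cyclic group of order $d$. By Lemma~\ref{complexify} it lies in the analogous group for $g$, which is cyclic of order $mr_p$. Hence $d\mid mr_p$, that is, $r_p/\delta_2\in\Z$. Moreover, the subgroup is independent of $y$, because a cyclic group has only one subgroup of order $d$. Let $\iota$ generate it.

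We claim that $F_2\circ\iota=F_2$. Otherwise, in a chart of the Lagrangian Grassmannian,
$$
F_2(\iota s)-F_2(s)=s^kX+O(s^{k+1})
$$
with a tangent vector $X\ne0$ at $F_2(x_0)$. The rule $v\mapsto\omega(v,\d v)$ identifies $X$ with a non-zero quadratic form on $F_2(x_0)$. Let $v_y\in F_2(x_0)$ be the vector in \eqref{lambda}. Then
$$
0=\lambda_y(\iota s)-\lambda_y(s)=\frac i2X(v_y)s^k+O(s^{k+1}).
$$
So $v_y$ lies on one of the at most two isotropic lines of $X$, and one of them occurs for uncountably many $y$. But $v_y\perp\ol{F_1(y)}$. This forces a constant linear relation between $u_0,\dots,u_3$, a contradiction which proves the claim.

Wherever $\eta_2\ne0$, the line $F_1$ is the kernel of the quadratic form $\omega(v,\d v)$ on $F_2$. Hence also $F_1\circ\iota=F_1$. The multiplicity $m\delta_1$ of the map $F_1\colon\CC\to\PP^3$ at $x_0$ is therefore divisible by $d$, that is, $\delta_1/\delta_2\in\Z$.

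\emph{Case 2: $\delta_1=0$.} Now $p$ is a K-point, and we must reach a contradiction. Rescale $\bu$ to $(1+\tau N)f_1(s)$, put $f_2=Nf_1\ne0$, and let a dot denote $\d/\d\tau$. As $\tau\to i\infty$ along the imaginary axis,
$$
\bu-\tau\dot\bu=f_1+O(\tau^2s),\qquad\dot\bu=f_2+O(\tau s).
$$
Thus $F_2(\tau)$ tends exponentially fast to $\langle f_1,f_2\rangle$. Choose the frame with $\alpha=\beta=0$ on the axis. By \eqref{frame} and Lemma~\ref{local}(ii), the frame at $\tau=iR$ and its inverse grow at most like a power of $R$. Let $y$ be the point $\tau=iR$ with $R$ large. Expressed in the frame at $y$, the planes $F_2(iR')$ with $R\le R'\le\infty$ are then all close to $\langle e_1,e_2\rangle$. So on this ray $|\lambda_y|<\frac12$, and the vector $v$ of \eqref{lambda} has a finite non-zero limit. By Lemma~\ref{complexify}, $g=G_y\circ\lambda_y$ on the ray. We may also choose $R$ so that $e_4=e_4(y)$ satisfies $\omega(f_2,e_4)\ne0$, since the $u_j$ are linearly independent.

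As $v\in F_2\cap e_4^\perp$, we can write
$$
v=c(\tau)\bigl(\omega(\bu,e_4)\dot\bu-\omega(\dot\bu,e_4)\bu\bigr).
$$
The bracket tends to $\omega(f_1,e_4)f_2-\omega(f_2,e_4)f_1\ne0$, so $c(\tau)$ has a finite non-zero limit. By \eqref{lambda},
$$
\dot\lambda_y=\frac i2\,c(\tau)^2\,\omega(\bu,e_4)^2\,\omega(\dot\bu,\ddot\bu).
$$
Here $\omega(\bu,e_4)\sim\tau\,\omega(f_2,e_4)$. The last factor is a non-zero holomorphic function of $s$, and it vanishes at $s=0$ because $N^2=0$. Let $d\ge1$ be its order. Integrating, we find $\lambda_y(\tau)-\lambda_y(i\infty)\sim c_1\tau^2s^d$ with $c_1\ne0$.

Replacing $g$ by $1/g$ if necessary, assume that $g(p)\ne\infty$. The function $G_y$ is meromorphic and non-constant near $\lambda_y(i\infty)$. Hence
$$
g-g(p)\sim c_2\,\tau^{2k}s^{dk}\qquad\text{for some }k\ge1,\ c_2\ne0 .
$$
This is impossible for a holomorphic function of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{t4}}]
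(i) A real symplectic change of basis moves $\Zeta$ by an automorphism of $\HH^+$ and multiplies $u$ by $C\Zeta+D$, so it does not affect the assertion. We may therefore assume that, at the conifold point, $e^N$ sends $u_3$ to $u_3+cu_1$ with $c\ne0$ and fixes the other $u_j$. By Lemma~\ref{local}(iii), after rescaling,
$$
\bu=\tr{\bigl(c\tau\,t(s)+r_3(s),\ r_2(s),\ t(s),\ 1\bigr)},
$$
where $t,r_2,r_3$ are holomorphic, $t(0)=0$ and $\Im r_2(0)>0$. The relation $\omega(\bu,\d\bu)=0$ gives
$$
\chi(s):=\frac{\d r_2}{\d t}=r_3-t\,\frac{\d r_3}{\d t}-c\,t^2\frac{\d\tau}{\d t}.
$$
So $\chi$ is holomorphic at $0$, with $\chi(0)=r_3(0)$. It is not constant, as $1,t,r_2$ are linearly independent.

We show that a function $g$ which extends along $\Zeta$ and is meromorphic in $s$ at $s=0$ must be constant. This covers rational functions of $z$. It also covers $t=u_0u_1/u_0^2$, and so excludes an extension of $u\,\tr u$. We may assume that $g(0)\ne\infty$. Let $P/Q$ extend $g$, and put
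$$
\Omega(s,\Omega_1,\Omega_2)=\begin{pmatrix}\Omega_1&\Omega_2\\ \Omega_2&r_2(s)-\Omega_2t(s)\end{pmatrix},\qquad
V=P(\Omega)-g(s)Q(\Omega).
$$
For large $R$ this matrix lies in $\HH^+$ on a small polydisc centred at $(0,iR,r_3(0))$, and $V$ is holomorphic there. By Lemma~\ref{complexify}(ii), $V$ vanishes whenever $s\ne0$ and
\begin{equation}\label{zeros}
\Omega_2=r_3(s)+t(s)(c\tau-\Omega_1)
\end{equation}
for some determination of $\tau=(\log s)/2\pi i$, because then $\Omega$ lies on the corresponding disc $\ell_x$.

Take any point $(0,\Omega_1,\Omega_2)$ of the polydisc with $\Omega_2\ne r_3(0)$. For large $n$ choose $s_n\to0$ with $cn\,t(s_n)=\Omega_2-r_3(0)$, and a determination $\tau_n$ with $|\Re\tau_n-n|\le1$. Then $t(s_n)(\tau_n-n)\to0$, so the right-hand side of \eqref{zeros} tends to $\Omega_2$. Thus the zeros of $V$ with $s\ne0$ accumulate at every point of $\{s=0\}$. It follows that $V$ is divisible by every power of $s$, and so $V\equiv0$.

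Now take a small $s_1$ and put $\Omega_2=\chi(s_1)$. For all but countably many $s_1$ we can choose $\Omega_1$ near $iR$ so that $Q$ does not vanish identically as a function of $\Omega_3$. Then $V\equiv0$ expresses $g(s)$ as a meromorphic function of $r_2(s)-\chi(s_1)t(s)$. The latter has a critical point at $s_1$, so $\d g/\d s$ vanishes at $s_1$. Hence $g$ is constant.

(ii) Sufficiency is part of Theorem~\ref{t2}. Conversely, suppose that all holomorphic functions extend holomorphically. If $p$ were a conifold point, a rational function of $z$ whose only pole is $p$ would be holomorphic on $\CC$, contrary to (i). Next, the formulas for $\Xi$ and $\Theta$ in the proof of Lemma~\ref{retract}, or \eqref{frame} directly, give
$$
\omega(e_1,\d e_1)=0,\qquad\omega(e_1,\d e_3)=2i\eta_1,\qquad\omega(e_3,\d e_3)=2i\ol\eta_2 .
$$
By \eqref{siegel} and \eqref{weil}, $\d\Zeta$ is of type $(0,1)$ at a zero of $\eta_1$. So every holomorphic function on $\CC$ has a critical point there. But $\CC$ is not compact, since a variation with finite monodromy is constant \cite[\S7]{Sc}, and on an open Riemann surface the holomorphic functions have no common critical point. Hence $\eta_1$ has no zeros. By Lemma~\ref{local}, (B) holds.
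\end{proof}

\end{document}
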